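\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\DHJ}{\mathrm{DHJ}}

\begin{document}
\title[Szemer\'edi theorem for arrays]{An Elementary Proof of the Szemer\'edi
Theorem for Nonconventional Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A30 Secondary: 05D10, 11B30}
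\keywords{Szemer\'edi theorem, multiple recurrence, nonconventional arrays,
density Hales--Jewett theorem}

\begin{abstract}\noindent
Kifer proved that for commuting measure preserving transformations
$T_j,\hat T_j$ and a set $A$ of positive measure the averages
$N^{-1}\sum_{n=1}^N\mu(\bigcap_{j=0}^\ell(T_j^n\hat T_j^N)^{-1}A)$ stay away
from zero along a set of $N$'s with bounded gaps. We give a short proof which
uses only averaging and the pigeonhole principle, and which assumes no form of
Szemer\'edi's theorem. Its main part is a proof of the density Hales--Jewett
theorem in about two pages. This follows Polymath's outline but needs no tiling
by subspaces, no equal-slices measure and no colouring theorem. The resulting
lower bound for the averages depends only on $\ell$ and $\mu(A)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Szemer\'edi's theorem \cite{Sz} of 1975 finds arithmetic progressions of every
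length in every set of integers of positive upper density. Two years later
Furstenberg \cite{Fu} recast it as a statement about multiple recurrence, and
Furstenberg and Katznelson \cite{FK1} then treated several commuting
transformations, obtaining the multidimensional Szemer\'edi theorem.

Kifer \cite{Ki} allowed the terms of the recurrence averages to depend on the
number of terms. Namely, let $T_j,\hat T_j$, $j=1,\dots,\ell$, be commuting
measure preserving transformations of a probability space $(X,\cB,\mu)$, let
$T_0=\hat T_0=\mathrm{id}$ and $\mu(A)>0$. His main recurrence result
\cite[Theorem 2.5]{Ki}, stated for invertible transformations with distinct
$T_0,\dots,T_\ell$, provides an infinite set $\cN_A\subset\bbN$ with bounded
gaps such that
\begin{equation}\label{1.1}
\liminf_{N\to\infty,\,N\in\cN_A}\frac1N\sum_{n=1}^N
\mu\Big(\bigcap_{j=0}^\ell(T_j^n\hat T_j^N)^{-1}A\Big)>0 .
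\end{equation}

Two proofs are given in \cite{Ki}. The first goes through weak mixing and
compact extensions and the structure theorem. The second is a brief deduction
from Austin's recurrence theorem for amenable groups \cite{Au3}, which rests on
sated extensions and an infinitary removal lemma. One could also start from the
IP Szemer\'edi theorem \cite{FK2}, or from the density Hales--Jewett theorem
\cite{FK3}, which implies it (see \cite[Section 7]{BG}). In each case the
difficulty lies in the quoted result. Indeed, (\ref{1.1}) with
$\hat T_j=\mathrm{id}$ already yields the multidimensional Szemer\'edi theorem,
so a real simplification has to simplify the proof of that theorem too.

In this paper we prove (\ref{1.1}) from first principles, by way of the density
Hales--Jewett theorem. The first elementary proof of the latter is due to
Polymath \cite{Po}, who built on an argument of Ajtai and Szemer\'edi \cite{AS}.
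The simplest one known to us is the version of Dodos, Kanellopoulos and Tyros
\cite{DKT}. Other proofs appear in \cite{Au1} and \cite{DT}, and the recent
preprint \cite{Sh} announces primitive recursive bounds by a method based on
Ramsey's theorem.

The proofs in \cite{Po} and \cite{DKT} have two stages. First, a set without
lines is shown to correlate with an intersection of so-called insensitive sets.
This uses the equal-slices measure in \cite{Po} and the Graham--Rothschild
theorem in \cite{DKT}. Second, that intersection is almost tiled by subspaces
through a greedy algorithm, which gives a density increment to be iterated.

We keep the insensitive sets and the way they arise from \cite{Po}, but we work
with the limiting extremal mean of a class of functions. This simplifies both
stages. The extremal mean is the same for all nondegenerate product measures,
so in the first stage we may use whichever product measure the pigeonhole
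principle selects. In the second stage no tiling is constructed. A single
deletion from an almost extremal example would improve it, which is already a
contradiction. As far as we know these two arguments are new. The general device
of replacing an iteration by an extremal example is not (see, for instance,
\cite{Au2}), and other borrowed steps are credited where they occur. Unlike
\cite{Po} and \cite{DKT}, we obtain no explicit bounds, but (\ref{1.1}) does not
ask for any.

\section{Preliminaries and main results}\label{sec2}

We write $\bbN=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, and $\bbI_D$ denotes the
indicator of a set $D$. The following statement contains Theorem 2.5 of
\cite{Ki}. The transformations need not be distinct or invertible.

\begin{theorem}\label{thm2.1}
For any $\ell\in\bbN$ and $\delta>0$ there exist $M\in\bbN$ and $c>0$ with the
following property. Let $T_j,\hat T_j$, $j=1,\dots,\ell$, be commuting measure
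preserving transformations of a probability space $(X,\cB,\mu)$, let
$T_0=\hat T_0=\mathrm{id}$ and $\mu(A)\ge\delta$. Set
\[
\cN_A=\Big\{N\in\bbN:\ \frac1N\sum_{n=1}^N
\mu\Big(\bigcap_{j=0}^\ell(T_j^n\hat T_j^N)^{-1}A\Big)\ge c\Big\}.
\]
Then for any $N_1,\dots,N_M\in\bbN$ there is a nonempty $\alpha\subset[M]$ with
$\sum_{t\in\alpha}N_t\in\cN_A$. In particular, $\cN_A$ is infinite and has
bounded gaps, and (\ref{1.1}) holds.
\end{theorem}

For an invertible $T$ and integers $p_j,q_j$, the choice $T_j=T^{p_j}$,
$\hat T_j=T^{q_j}$ gives Theorem 2.2 of \cite{Ki}, on the exponents $p_jn+q_jN$.
Corollaries 2.3 and 2.6 of \cite{Ki} are contained in the next result.

\begin{corollary}\label{cor2.2}
Let $\Lambda\subset\bbZ^d$ have upper Banach density $\delta>0$ and let
$z_j,\hat z_j\in\bbZ^d$, $j=1,\dots,\ell$. Then there is an infinite set
$\cN_\Lambda\subset\bbN$ with bounded gaps such that for each $N\in\cN_\Lambda$
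at least $cN$ integers $n\in[N]$ admit a point $a_n\in\Lambda$ with
\[
a_n+nz_j+N\hat z_j\in\Lambda,\qquad j=1,\dots,\ell .
\]
Here $c=c(\ell,\delta)$ is the constant of Theorem \ref{thm2.1}.
\end{corollary}

\begin{remark}\label{rem2.3}
The independence of $c$ and $M$ from the system is one form of the uniformity
asked about in \cite[Remark 2.7]{Ki}. The size of the gaps cannot be uniform.
Let $T$ rotate $\mathbb R/\bbZ$ by a small $\gamma>0$ and let $A$ be an arc of
length $1/8$. Then $A\cap T^{-n}A\cap T^{-(N-n)}A$ is empty for all $n$
whenever $1/4<N\gamma<3/4$.
\end{remark}

Next we introduce the combinatorial notions. Elements of $[k]^n$ are called
words, and $xy$ denotes concatenation. An \emph{$m$-template} of length $n$ over
$[k]$, where $m\ge1$, is a string $\sigma$ of $n$ symbols from
$[k]\cup\{v_1,\dots,v_m\}$ in which each variable $v_i$ occurs. Substituting
letters for the variables defines a map $\sigma:[k]^m\to[k]^n$, and a
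composition of such maps is again given by a template. A template over $[k-1]$
is also a template over $[k]$. A \emph{line} is the image of a $1$-template. A
set which contains no line is \emph{line-free}.

\begin{theorem}[Density Hales--Jewett theorem \cite{FK3}]\label{thm2.4}
For each $k\in\bbN$ the largest density $|E|/k^n$ of a line-free set
$E\subset[k]^n$ tends to zero as $n\to\infty$.
\end{theorem}

We denote this assertion for a given $k$ by $\DHJ_k$. It is proved in Section
\ref{sec3}. Theorem \ref{thm2.1} and Corollary \ref{cor2.2} are derived from it
in Section \ref{sec4}.

The study of extensions in \cite{Ki} also produces an $L^2$ ergodic theorem for
linear arrays (Theorems 2.1 and 2.4 there). Since we bypass extensions, we
record its direct proof in Section \ref{sec5}. That proof is standard and plays
no role in Theorem \ref{thm2.1}. We do not consider the polynomial arrays of
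\cite{Ki}.

\begin{proposition}\label{prop2.5}
Let $T_1,\dots,T_\ell$ be commuting invertible measure preserving
transformations such that all $T_j$ and all $T_iT_j^{-1}$, $i\ne j$, are weakly
mixing. Let $\hat T_1,\dots,\hat T_\ell$ preserve $\mu$ and commute with every
$T_i$. Then for bounded measurable functions $f_j$, writing $Tf=f\circ T$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{j=1}^\ell T_j^n\hat T_j^Nf_j
=\prod_{j=1}^\ell\int f_j\,d\mu\quad\text{in }L^2(X,\mu).
\]
\end{proposition}

\section{Combinatorial lines}\label{sec3}

In this section we prove Theorem \ref{thm2.4}. The symbol $\bbE_x$ denotes the
uniform average over words $x$. For a probability vector $\pi$ on $[k]$, the
symbol $\bbE^\pi_x$ denotes the average when the letters of $x$ are independent
with law $\pi$. We call $\pi$ \emph{positive} if all its entries are positive.

\subsection{Families of events}\label{subsec3.1}
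We begin with a known reformulation (cf.\ \cite[Proposition 2.1]{FK3} and
\cite[Proposition 3]{DKT}).

\begin{lemma}\label{lem3.1}
Assume $\DHJ_k$. For any $m\in\bbN$ and $\delta>0$ there exist $M\in\bbN$ and
$\theta\in(0,1]$ such that, whenever events $B_x$, $x\in[k]^M$, in a probability
space satisfy $\bbE_x\bbP(B_x)\ge\delta$, some $m$-template $\sigma$ of length
$M$ over $[k]$ satisfies
\[
\bbP\Big(\bigcap_{z\in[k]^m}B_{\sigma(z)}\Big)\ge\theta .
\]
\end{lemma}

\begin{proof}
Let $m=1$. Choose $M$ so that every subset of $[k]^M$ of density at least
$\delta/2$ contains a line. The random set $\{x:B_x\text{ occurs}\}$ has expected
density at least $\delta$. Hence it has density at least $\delta/2$, and so
contains a line, with probability at least $\delta/2$. There are fewer than
$(k+1)^M$ lines, so we can take $\theta=\frac\delta2(k+1)^{-M}$.

To pass from $m$ to $m+1$, let $M_1,\theta_1$ correspond to $(1,\delta)$ and let
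$M_2,\theta_2$ correspond to $(m,\theta_1)$. Consider events $B_{xy}$ with
$x\in[k]^{M_1}$, $y\in[k]^{M_2}$. Adjoining a uniform independent $y$ to the
probability space, we find a $1$-template $\tau$ with
$\bbE_y\bbP(\bigcap_{i\in[k]}B_{\tau(i)y})\ge\theta_1$. Now apply the case $m$
to the events $\bigcap_{i}B_{\tau(i)y}$, indexed by $y$, and concatenate the two
templates, keeping their variables distinct. Thus $M=M_1+M_2$ and
$\theta=\theta_2$ will do.
\end{proof}

\subsection{Hereditary classes}\label{subsec3.2}
A \emph{hereditary class} $\cF$ consists of nonempty sets $\cF_n$, $n\in\bbN$,
of real functions on $[k]^n$, bounded by a common constant, such that
$f\circ\sigma\in\cF_m$ for each $f\in\cF_n$ and each $m$-template $\sigma$ of
length $n$. In particular, fixing some but not all coordinates of a function in
$\cF$ gives a function in $\cF$. Set
\[
\rho_n(\cF,\pi)=\sup_{f\in\cF_n}\bbE^\pi_xf(x).
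\]
Conditioning on the last letter shows that
$\rho_{n+1}(\cF,\pi)\le\rho_n(\cF,\pi)$, so these numbers converge. The second
assertion below is a limiting form of \cite[Lemma 4]{DKT}.

\begin{lemma}\label{lem3.2}
The limit $\rho(\cF)=\lim_n\rho_n(\cF,\pi)$ is the same for all positive $\pi$.
Moreover, given $r\in\bbN$ and $\ve>0$, for every large $n$ there is
$F\in\cF_{r+n}$ such that
\begin{equation}\label{3.1}
\bbE_{y\in[k]^n}F(xy)\ge\rho(\cF)-\ve\quad\text{for every }x\in[k]^r .
\end{equation}
\end{lemma}

\begin{proof}
Fix a positive $\pi$ and write $\rho_n=\rho_n(\cF,\pi)$, $\rho=\lim\rho_n$.
Choose $F\in\cF_{r+n}$ with $\pi$-mean at least $\rho-1/n$ and put
$h(x)=\bbE^\pi_yF(xy)$. By heredity $\rho_n-h\ge0$, and this function has
$\pi$-mean at most $\rho_n-\rho+1/n$. Hence for every $x\in[k]^r$,
\[
\rho-h(x)\le\rho_n-h(x)\le(\min_i\pi_i)^{-r}(\rho_n-\rho+1/n),
\]
which is at most $\ve$ for large $n$. If $\pi'$ is another positive vector, then
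by heredity again
\[
\rho_r(\cF,\pi')\ge\bbE^\pi_y\bbE^{\pi'}_xF(xy)=\bbE^{\pi'}_xh(x)\ge\rho-\ve .
\]
As $r$ and $\ve$ are arbitrary, the limit for $\pi'$ is at least that for $\pi$,
and by symmetry they are equal. Taking $\pi$ uniform gives (\ref{3.1}).
\end{proof}

\subsection{Insensitive sets}\label{subsec3.3}
Let $1\le j<k$, and let $w^{k\to j}$ be the word $w$ with every letter $k$
replaced by $j$. Following \cite{Po}, a set $D\subset[k]^n$ is called
\emph{$j$-insensitive} if $\bbI_D(w)$ depends only on $w^{k\to j}$. Such sets
form an algebra. Their preimages under templates are $j$-insensitive, because
$\sigma(z)^{k\to j}$ depends only on $z^{k\to j}$. Consequently, if $\cF$ is
hereditary, then so is the class of products $f\bbI_D$ with $f\in\cF$ and $D$
$j$-insensitive.

The next lemma replaces the tiling. The set $S$ in its proof is the one found in
the first step of the greedy algorithm of \cite{Po} (see also
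\cite[Lemma 12]{DKT}). Here no further step is needed.

\begin{lemma}\label{lem3.3}
Assume $\DHJ_{k-1}$ and let $1\le j<k$. Let $\cF$ be a hereditary class of
functions $f\le1$ with $\rho(\cF)\le0$. Then the class $\cF'$ of products
$f\bbI_D$, with $f\in\cF$ and $D$ $j$-insensitive, also has $\rho(\cF')\le0$.
\end{lemma}

\begin{proof}
All averages in this proof are uniform. Fix $\eta>0$ and choose $m$ so that every
function in $\cF_m$ has mean at most $\eta$. Let $\cG$ be the hereditary class of
functions $(f-2\eta)\bbI_D$, with $f$ and $D$ as above. Since
$\rho(\cF')\le\rho(\cG)+2\eta$ and $\eta$ is arbitrary, it suffices to show that
$\beta=\rho(\cG)\le0$.

Suppose that $\beta>0$. Take $M,\theta$ from Lemma \ref{lem3.1} for the alphabet
$[k-1]$ and the parameters $m,\beta/2$. Fix $0<\ve<\min(\beta,\eta\theta)/2$.
Choose $n$ so large that all functions in $\cG_n$ have mean at most $\beta+\ve$
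and that Lemma \ref{lem3.2} provides $(f-2\eta)\bbI_D\in\cG_{M+n}$ with
\begin{equation}\label{3.2}
\bbE_y\big[(f(xy)-2\eta)\bbI_{D_x}(y)\big]\ge\beta-\ve
\quad\text{for every }x\in[k]^M,
\end{equation}
where $D_x=\{y\in[k]^n:xy\in D\}$. As $f\le1$, each $D_x$ has density at least
$\beta/2$. Regarding the $D_x$, $x\in[k-1]^M$, as events, we obtain an
$m$-template $\sigma$ over $[k-1]$ for which
\[
S=\bigcap_{z\in[k-1]^m}D_{\sigma(z)}
\]
has density at least $\theta$. Since $D$ is $j$-insensitive, so are all the $D_x$
and $S$, and $D_x=D_{x^{k\to j}}$. Thus
$D_{\sigma(z)}=D_{\sigma(z^{k\to j})}\supset S$ for \emph{all} $z\in[k]^m$.

Now average (\ref{3.2}) over $x=\sigma(z)$, $z\in[k]^m$, and split off $S$:
\begin{align*}
\beta-\ve\le{}&\bbE_z\bbE_y\big[(f(\sigma(z)y)-2\eta)\,
\bbI_{D_{\sigma(z)}\setminus S}(y)\big]\\
&+\bbE_y\big[\bbI_S(y)\,\bbE_z(f(\sigma(z)y)-2\eta)\big].
\end{align*}
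For each $z$ the function of $y$ in the first term belongs to $\cG_n$, so that
term is at most $\beta+\ve$. For each $y$ the function $z\mapsto f(\sigma(z)y)$
belongs to $\cF_m$, so the second term is at most $-\eta\theta$. Hence
$\eta\theta\le2\ve$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm2.4}}\label{subsec3.4}
The assertion $\DHJ_1$ is trivial. Let $k\ge2$ and assume $\DHJ_{k-1}$. The
indicators of line-free sets form a hereditary class $\cL$, and we must show that
$\delta=\rho(\cL)$ vanishes. Suppose that $\delta>0$.

Let $\cF$ be the hereditary class of functions
\[
(\bbI_E-\delta)\bbI_{D_1}\cdots\bbI_{D_{k-1}},
\]
where $E$ is line-free and $D_j$ is $j$-insensitive. The class of functions
$\bbI_E-\delta$ has $\rho=0$, so $k-1$ applications of Lemma \ref{lem3.3} give
$\rho(\cF)\le0$.

Take $M,\theta$ from Lemma \ref{lem3.1} for the alphabet $[k-1]$ and the
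parameters $1,\delta/2$. Put $K=M+k-1$, and let $\Pi$ be the finite set of
positive probability vectors on $[k]$ whose entries are multiples of $1/K$. Fix
$0<\ve<\delta\theta/(k+1)$. By Lemma \ref{lem3.2} we can choose $r$ so that
\begin{equation}\label{3.3}
\rho_r(\cF,\pi)\le\ve\ \text{ for all }\pi\in\Pi
\qquad\text{and}\qquad(1-1/K)^r\le\ve .
\end{equation}
Apply (\ref{3.1}) to $\cL$ and choose $y$ uniformly at random. The function
$x\mapsto F(xy)$ is then the indicator of a random line-free set $E\subset[k]^r$
with
\begin{equation}\label{3.4}
\bbP(u\in E)\ge\delta-\ve\ge\delta/2\quad\text{for every }u\in[k]^r .
\end{equation}
As in \cite{Po}, set
\[
C_j=\{u\in[k]^r:u^{k\to j}\in E\},\qquad C=C_1\cap\dots\cap C_{k-1}.
\]
Each $C_j$ is $j$-insensitive. A word $u\in E\cap C$ cannot contain the letter
$k$, since otherwise $u,u^{k\to1},\dots,u^{k\to k-1}$ would form a line in $E$.

Next we find a product measure for which $C$ is large. We sample through a random
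subspace, as is done for the equal-slices measure in \cite{Po}. Let
$\phi:[r]\to[K]$ be a uniformly random map, independent of $E$. For $x\in[k]^M$
let $w(x)\in[k]^r$ be the word whose $t$-th letter is the $\phi(t)$-th letter of
\[
\bar x=(x_1,\dots,x_M,1,2,\dots,k-1).
\]
By (\ref{3.4}) the events $\{w(x)\in E\}$, $x\in[k-1]^M$, have probability at
least $\delta/2$. Hence there is a nonrandom $1$-template $\sigma$ over $[k-1]$
such that
\[
\bbP\big(w(\sigma(j))\in E\text{ for all }j<k\big)\ge\theta .
\]
Put $w=w(\sigma(k))$. Then $w^{k\to j}=w(\sigma(j))$ for $j<k$, and so
$\bbP(w\in C)\ge\theta$. The word $w$ is independent of $E$. Its letters are
independent, and their common law $\pi$ is given by the letter frequencies in
$\overline{\sigma(k)}$. The latter word contains every letter of $[k]$, so
$\pi\in\Pi$. In particular, by (\ref{3.3}),
\[
\bbP(w\in E\cap C)\le(1-\pi_k)^r\le\ve .
\]

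Finally, consider the random function
\[
g=(\bbI_E-\delta)(1-\bbI_C)
=\sum_{j=1}^{k-1}(\bbI_E-\delta)\bbI_{C_1}\cdots\bbI_{C_{j-1}}(1-\bbI_{C_j}).
\]
Every summand belongs to $\cF_r$ (take $D_i=[k]^r$ for $i>j$). Conditioning on
$E$ and using (\ref{3.3}), we get $\bbE g(w)\le(k-1)\ve$. On the other hand, by
(\ref{3.4}) and the estimates just obtained,
\[
\bbE g(w)=\bbP(w\in E)-\delta+\delta\,\bbP(w\in C)-\bbP(w\in E\cap C)
\ge\delta\theta-2\ve .
\]
Thus $\delta\theta\le(k+1)\ve$, contrary to the choice of $\ve$. \qed

\section{Commuting transformations}\label{sec4}

\subsection{Proof of Theorem \ref{thm2.1}}\label{subsec4.1}
We use the usual passage from lines to IP recurrence (cf.\
\cite[Section 7]{BG}), with the summation variable $n$ made part of the
probability space. Put $k=\ell+1$ and $T_k=\hat T_k=\mathrm{id}$. Take $M,\theta$
from Lemma \ref{lem3.1} for the alphabet $[k]$ and the parameters $1,\delta$, and
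set $c=\theta/M$. Write
\[
a(n,N)=\mu\Big(\bigcap_{j=1}^k(T_j^n\hat T_j^N)^{-1}A\Big),
\]
which is the summand in the definition of $\cN_A$.

Given $N_1,\dots,N_M$, choose independently $\xi\in X$ with law $\mu$ and uniform
$n_t\in[N_t]$, $t\in[M]$. Each of the events
\[
B_x=\Big\{\Big(\prod_{t=1}^MT_{x_t}^{n_t}\hat T_{x_t}^{N_t}\Big)\xi\in A\Big\},
\qquad x\in[k]^M,
\]
has probability $\mu(A)\ge\delta$. Hence
$\bbP(\bigcap_jB_{\sigma(j)})\ge\theta$ for some $1$-template $\sigma$. Let
$\alpha\ne\emptyset$ be the set of positions of its variable, and put
$n_\alpha=\sum_{t\in\alpha}n_t$, $N_\alpha=\sum_{t\in\alpha}N_t$. For fixed
$n_1,\dots,n_M$ the product defining $B_{\sigma(j)}$ equals
$T_j^{n_\alpha}\hat T_j^{N_\alpha}W$, where $W$ preserves $\mu$ and does not
depend on $j$. Therefore
\[
\bbP\Big(\bigcap_jB_{\sigma(j)}\Big)=\bbE\,a(n_\alpha,N_\alpha).
\]
Let $s\in\alpha$ be such that $N_s=\max_{t\in\alpha}N_t$. Conditioning on the
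$n_t$ with $t\ne s$ shows that $n_\alpha$ takes each value with probability at
most $1/N_s\le M/N_\alpha$. All these values lie in $[N_\alpha]$, and so
\[
\theta\le\bbE\,a(n_\alpha,N_\alpha)\le\frac M{N_\alpha}
\sum_{n=1}^{N_\alpha}a(n,N_\alpha).
\]
This says that $N_\alpha\in\cN_A$.

If $\bbN\setminus\cN_A$ contained arbitrarily long intervals, we could choose
$N_1,\dots,N_M$ successively so that $[N_t,\,N_1+\dots+N_t]$ misses $\cN_A$ for
each $t$. But $N_\alpha$ lies in this interval for $t=\max\alpha$, a
contradiction. Hence $\cN_A$ is infinite and has bounded gaps. \qed

\subsection{Proof of Corollary \ref{cor2.2}}\label{subsec4.2}
This is Furstenberg's correspondence argument. Let $\bbZ^d$ act by shifts on the
orbit closure $X$ of $\bbI_\Lambda$ in $\{0,1\}^{\bbZ^d}$, and let
$A=\{\omega\in X:\omega_0=1\}$. Take boxes, with all sides tending to infinity,
in which the density of $\Lambda$ tends to $\delta$. Average the point masses at
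the shifts of $\bbI_\Lambda$ over these boxes. Any weak limit point $\mu$ of the
averages is shift invariant and has $\mu(A)=\delta$.

Apply Theorem \ref{thm2.1} to the shifts $T_j,\hat T_j$ by $z_j,\hat z_j$ and put
$\cN_\Lambda=\cN_A$. For $N\in\cN_\Lambda$, at least $cN$ of the open sets
$\bigcap_{j=0}^\ell(T_j^n\hat T_j^N)^{-1}A$, $n\in[N]$, are nonempty. Each of
these contains the shift of $\bbI_\Lambda$ by some vector $a_n$, and this vector
is as required. \qed

\section{Weakly mixing transformations}\label{sec5}

We prove Proposition \ref{prop2.5} by the van der Corput induction of \cite{Be}.
The case $\ell=0$, with empty products, is trivial. We may take the $f_j$ real.
The case of constant $f_\ell$ follows from the induction hypothesis, so we may
also assume that $\int f_\ell\,d\mu=0$. Put
$u_{n,N}=\prod_jT_j^n\hat T_j^Nf_j$ and, for fixed $h\in\bbZ$, put
$g_j=f_j\cdot T_j^hf_j$. Since $T_\ell^{-n}$ preserves $\mu$,
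\[
\frac1N\sum_{n=1}^N\int u_{n,N}u_{n+h,N}\,d\mu
=\int\hat T_\ell^Ng_\ell\cdot\frac1N\sum_{n=1}^N
\prod_{j<\ell}(T_jT_\ell^{-1})^n\hat T_j^Ng_j\,d\mu .
\]
By the induction hypothesis for the transformations $T_jT_\ell^{-1}$, $j<\ell$,
this tends to $\gamma(h)=\prod_{j=1}^\ell\int f_j\,T_j^hf_j\,d\mu$.

Replacing $u_{n,N}$ by $H^{-1}\sum_{h=1}^Hu_{n+h,N}$ changes its average over
$n\in[N]$ by $O(H/N)$. Hence, by the Cauchy--Schwarz inequality,
\[
\limsup_{N\to\infty}\Big\|\frac1N\sum_{n=1}^Nu_{n,N}\Big\|_{L^2}^2
\le\frac1{H^2}\sum_{h,h'=1}^H\gamma(h-h').
\]
Weak mixing of $T_\ell$ gives
$H^{-1}\sum_{|h|<H}|\int f_\ell\,T_\ell^hf_\ell\,d\mu|\to0$, so the right hand
side tends to zero as $H\to\infty$. \qed

\begin{thebibliography}{DKT}

\bibitem[AS]{AS} M. Ajtai and E. Szemer\'edi, \emph{Sets of lattice points that
form no squares}, Studia Sci. Math. Hungar. 9 (1974), 9--11.

\bibitem[Au1]{Au1} T. Austin, \emph{Deducing the density Hales--Jewett theorem
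from an infinitary removal lemma}, J. Theoret. Probab. 24 (2011), 615--633.

\bibitem[Au2]{Au2} T. Austin, \emph{Ergodic-theoretic implementations of the Roth
density-increment argument}, Online J. Anal. Comb. 8 (2013).

\bibitem[Au3]{Au3} T. Austin, \emph{Non-conventional ergodic averages for several
commuting actions of an amenable group}, J. Anal. Math. 130 (2016), 243--274.

\bibitem[Be]{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam.
Systems 7 (1987), 337--349.

\bibitem[BG]{BG} V. Bergelson and D. Glasscock, \emph{On the interplay between
notions of additive and multiplicative largeness and its combinatorial
applications}, arXiv:1610.09771.

\bibitem[DKT]{DKT} P. Dodos, V. Kanellopoulos and K. Tyros, \emph{A simple proof
of the density Hales--Jewett theorem}, Int. Math. Res. Not. (2014), 3340--3352;
arXiv:1209.4986.

\bibitem[DT]{DT} P. Dodos and K. Tyros, \emph{A structure theorem for stochastic
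processes indexed by the discrete hypercube}, arXiv:1808.10352.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and
a theorem of Szemer\'edi on arithmetic progressions}, J. Anal. Math. 31 (1977),
204--256.

\bibitem[FK1]{FK1} H. Furstenberg and Y. Katznelson, \emph{An ergodic
Szemer\'edi theorem for commuting transformations}, J. Anal. Math. 34 (1978),
275--291.

\bibitem[FK2]{FK2} H. Furstenberg and Y. Katznelson, \emph{An ergodic
Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Anal. Math. 45
(1985), 117--168.

\bibitem[FK3]{FK3} H. Furstenberg and Y. Katznelson, \emph{A density version of
the Hales--Jewett theorem}, J. Anal. Math. 57 (1991), 64--119.

\bibitem[Ki]{Ki} Yu. Kifer, \emph{Ergodic theorems for nonconventional arrays and
an extension of the Szemer\'edi theorem}, arXiv:1702.05628.

\bibitem[Po]{Po} D. H. J. Polymath, \emph{A new proof of the density
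Hales--Jewett theorem}, Ann. of Math. 175 (2012), 1283--1327.

\bibitem[Sh]{Sh} S. Shelah, \emph{Hales--Jewett numbers revisited},
arXiv:2607.14732.

\bibitem[Sz]{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$
elements in arithmetic progression}, Acta Arith. 27 (1975), 199--245.

\end{thebibliography}
\end{document}
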